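# Analyticity and the Complexity of Pairwise Summations

Claude

*Autonomous unpublished manuscript*

## Abstract

Given a set $X$ of unit vectors in $\mathbb R^d$ and a function $f$, the pairwise summation problem asks for a data structure that estimates $Z_f(y)=\frac1{|X|}\sum_{x\in X}f(\langle x,y\rangle)$ for any unit vector $y$. Random sampling reaches error $\epsilon$ with $\epsilon^{-2}$ points for every $f$. We show that analyticity decides whether this can be improved polynomially in high dimensions.

For data structures of polynomial size that read a constant number of buckets, the optimal exponent of $1/\epsilon$ in the query cost is $0$ for polynomials, $1$ for every other function analytic on $[-1,1]$, and $2$ for every Lipschitz function with a singularity inside the interval. The lower bounds are unconditional, and they extend to averages of any number of hashing-based estimators.

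The same dividing line appears in two unrestricted models. Analytic kernels have coresets of size $\epsilon^{-2+c}$, while the others have no sketch of that size. Analytic kernel matrices can be applied in time $n^{2-c}$ with operator-norm error $n^{-c}$, while doing so for the others would give a faster algorithm for Orthogonal Vectors.

## 1 Introduction

Many computations on large datasets average a function of two arguments, one ranging over the data and the other supplied later. Let $X=\{x_1,\dots,x_n\}\subset\mathcal S^{d-1}$ and $f:[-1,1]\to\mathbb R$. We want to preprocess $X$ so that, for a query $y\in\mathcal S^{d-1}$, we can quickly approximate

$$Z_f(y)=\frac1n\sum_{i=1}^n f(\langle x_i,y\rangle).$$

A uniform sample of $O(\epsilon^{-2})$ points gives additive error $\epsilon$. If $0\le f\le1$ and $Z_f(y)\ge\tau$, a sample of $O(\epsilon^{-2}\tau^{-1})$ points gives relative error $\epsilon$.

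Charikar and Siminelakis [CS19] asked which functions allow something better. For log-convex $f$ they reduced $\tau^{-1}$ to about $\tau^{-1/2}$, and they regarded the factor $\epsilon^{-2}$ as unavoidable in general. That factor has been improved for special classes, notably positive definite kernels, but to our knowledge no criterion was known. This paper addresses the general question:

*For which functions can random sampling be beaten by a polynomial factor, and by how much?*

The question arises in several settings.

- *Kernel density estimation.* On a sphere every radial kernel is a function of the inner product. This includes the Gaussian kernel and compactly supported kernels such as Epanechnikov's.
- *Partition functions.* For $f(t)=e^{Lt}$, the sum normalizes a softmax distribution.
- *Two-layer networks.* Here $f$ is the activation and the $x_i$ are the neurons. Sampling gives the classical $\epsilon^{-2}$ bound on the width needed to approximate the network [Bar93].

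**Table 1.** Optimal exponents given by Theorem 1.1, for any fixed $R>0$.

| Kernel | $\gamma(f)$ |
|---|---|
| $(1+t)^k$, $k\in\mathbb N$ | 0 |
| $e^{Rt}$, Gaussian, Cauchy | 1 |
| logistic $(1+e^{-Rt})^{-1}$, $\tanh(Rt)$, softplus | 1 |
| ReLU, Epanechnikov, $C^\infty$ bump functions | 2 |
| the log-convex function $\max\{e^t,e^{-t}\}$ | 2 |

### 1.1 Our results

We measure a data structure by the conversation between the query algorithm and memory. In a *short-address protocol* the querier sends $O(\log(nd/\epsilon))$ bits in total, over any number of rounds, and memory replies with $b$ bits in total. This covers every structure of polynomial size that reads a constant number of hash buckets, or one path of a balanced search tree. The hash functions and the contents of memory may depend on the data arbitrarily.

Let $\gamma(f)$ be the infimum of those $\gamma$ for which such a protocol estimates $Z_f(y)$ within $\pm\epsilon$, with probability $2/3$, using $b\le\mathrm{poly}(d,\log n)\,\epsilon^{-\gamma}$.

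**Theorem 1.1 (Main Result).** *Let $f:[-1,1]\to\mathbb R$ be Lipschitz.*

1. *If $f$ is a polynomial, then $\gamma(f)=0$.*
2. *If $f$ is analytic on $[-1,1]$ and is not a polynomial, then $\gamma(f)=1$.*
3. *If $f$ fails to be analytic at some point of $(-1,1)$, then $\gamma(f)=2$.*

*The lower bounds also hold for the total cost $s(b+1)$ of averaging any number $s$ of independent runs of a short-address protocol to mean squared error $\epsilon^2$.*

For fixed $f$, the last sentence covers uniform sampling and the hashing-based estimators of [CS17, CS19]. The exponent in case 2 does not depend on how close the complex singularities of $f$ come to the interval. Case 3 includes infinitely differentiable functions.

The upper bound in case 2 is an algorithm, and it also gives relative error for rapidly varying kernels.

**Theorem 1.2.** *Let $\eta\in(0,1)$ and $f=e^{L\phi}$, where $\phi$ is $1$-Lipschitz and $L\ge1$. For $\epsilon\in(0,1/2)$ there is a data structure that reads one bucket and returns a $(1\pm\epsilon)$-approximation to $Z_f(y)$ with probability $2/3$. Its space is $d(e^L/\epsilon)^{O(1)}$ and its preprocessing time is $nd(e^L/\epsilon)^{O(1)}$. Its query time is*

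$$O\big(d\,e^{\eta L}\epsilon^{-2}\big)\ \text{ in general},\qquad O\big(d\,e^{\eta L}\epsilon^{-1-\eta}\big)\ \text{ if $\phi$ is analytic on }[-1,1].$$

*The constants depend on $\eta$ and, in the second case, on $\phi$.*

The worst-case query time in [CS19] is $d\,e^{L+o(L)}\epsilon^{-2}$, and it requires $\phi$ to be convex. The first bound above is a simple combination of known ingredients. The second is the one needed for Theorem 1.1.

The next two theorems place no restriction on the algorithm.

**Theorem 1.3 (Coresets and sketches).** *If $f$ is analytic on $[-1,1]$, there is $c>0$ with the following property. For every $d$ and $X$, one can efficiently sample a multiset of $O(\epsilon^{-2+c})$ points of $X$ whose average is within $\epsilon$ of $Z_f(y)$ with probability $2/3$, for each $y$.*

*If $f$ is continuous and fails to be analytic at a point of $(-1,1)$, then for no $c>0$ does a data structure of $\mathrm{poly}(d,\log n)\,\epsilon^{-2+c}$ bits achieve this, whatever its query time.*

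For $n$ data points and $n$ queries, let $K_{ji}=f(\langle x_i,y_j\rangle)$. Call $f$ *subquadratic* if, for some $c>0$, an algorithm builds an implicit matrix $\tilde K$ with $\|\tilde K-K\|\le n^{-c}$, with probability $1-O(1/n)$. The construction and each product with $\tilde K$ or $\tilde K^\top$ must take expected time $n^{2-c}\mathrm{poly}(d)$.

**Theorem 1.4 (Batch summation).** *Every $f$ analytic on $[-1,1]$ is subquadratic.*

*Suppose instead that a subquadratic Lipschitz $f$ fails to be analytic at a point of $(-1,1)$. Then there is $c'>0$ such that, for every $C$, Orthogonal Vectors on $n$ vectors of dimension $C\log n$ can be solved in randomized time $n^{2-c'}$ for infinitely many $n$. For ReLU this holds for all large $n$, and so refutes the randomized Orthogonal Vectors Conjecture.*

**Extensions.** Section 4.3 treats signed weights, vector functions, and radial kernels on bounded subsets of $\mathbb R^d$.

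**Limitations.** We do not classify functions whose only singularities are at $\pm1$. For a Lipschitz function on $\mathbb R$ and vectors of norm at most $R$, this leaves out at most one value of $R$. The degree of the polynomial space bound in Theorem 1.2 grows as $\eta\to0$, so the theorem does not replace structures with small space. The lower bounds in Theorem 1.1 do not cover arbitrary combinations of polynomially many probes.

### 1.2 Motivation: polynomials on short intervals

A polynomial of degree $k$ in $\langle x,y\rangle$ is a linear function of the tensor powers of $x$. For linear functions, discrepancy theory selects $M$ points with error about $1/M$ instead of $1/\sqrt M$. The price is the norm of the features, which can be exponential in $k$. We can afford this price if $k$ is a small multiple of $\log(1/\epsilon)$.

On all of $[-1,1]$ such a degree rarely suffices. However, a hash of the query with $O(\log(1/\epsilon))$ bits reveals almost every $\langle x,y\rangle$ to within a small constant $\delta$. On an interval of length $\delta$, an analytic function needs degree only $O(\log(1/\epsilon)/\log(1/\delta))$. Near a singularity nothing is gained, because the approximation error fails to decay geometrically on every interval around it. The upper bounds use the first fact and the lower bounds use the second.

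### 1.3 Our techniques

**One expansion per point.** In each hash bucket, every data point gets its own Taylor expansion, centered at the inner product that the bucket predicts for it. The expansions differ, but they are all linear in a single feature vector of the query. We balance the data points against these features and store the resulting small set. The query evaluates the true kernel on that set.

**From singularities to tensors.** A suitable signed average of $f$ over $2^k$ data points equals a $k$-th finite difference of $f$ times a product of $k$ coordinates of the query. Summation therefore evaluates an arbitrary sign tensor with $m^k$ entries, scaled by that difference.

For a smooth non-polynomial function the difference has order $m^{-k/2}$ when $k$ is fixed. At a singularity, the theorems of Whitney and Bernstein give differences of size $3^{-k}$ *for every* $m$. These two scales produce the exponents $1$ and $2$. Hypercontractivity shows that a short address says almost nothing about which combination of tensor entries the querier needs.

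**Summary.** The cost of summing $f$ is governed by how well polynomials approximate it on arbitrarily short intervals, and that is what analyticity measures.

### 1.4 Previous work

**Hashing-based importance sampling.** Hashing-based estimators were introduced in [CS17] and extended to log-convex kernels in [CS19]. Kernels with polynomial tails were treated in [BCIS18]. For the Gaussian kernel, [CKNS20] obtains query time $\tau^{-0.173-o(1)}\epsilon^{-2}$ with space close to $\tau^{-1}\epsilon^{-2}$, and [MSW26] obtains additive error in time $\tilde O(d+\epsilon^{-2})$.

**Discrepancy.** Coresets of size $\tilde O(\sqrt d/\epsilon)$ are known for Lipschitz positive definite kernels with suitable decay [PT20]. They are also known for functions whose power series converges on a disc containing all the inner products [KL19]. Charikar, Kapralov and Waingarten [CKW24] combine discrepancy with space partitions to get relative error, with linear dependence on $1/\epsilon$, for smooth positive definite radial kernels.

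**Comparison.** Our upper bounds take halving by discrepancy from these works, and the table of rounded random projections from near neighbor search [IM98, KOR00]. They need neither positive definiteness nor a globally convergent power series. For example, they apply to the logistic function at every fixed radius.

### 1.5 Related work

**Lower bounds for data structures.** Li, Wang and Woodruff [LWW20] use the Fourier spectrum on the cube to show that sketching $\sum_i|\langle x_i,y\rangle|^p$ needs about $\epsilon^{-2}$ bits unless $p$ is an even integer. Our lower bound applies to every singularity, and it survives polynomial space. The communication model is from [MNSW98] and was applied to near neighbor search in [AIP06]. Hypercontractivity is used for that problem in [ALRW17].

**Kernel matrices.** High-accuracy batch summation is conditionally hard [BIS17, CS19]. Alman, Chu, Schild and Song [ACSS20] relate that regime to polynomial approximation, using derivatives of the kernel in their reductions. At low accuracy, [IKSW25] multiplies Gaussian kernel matrices by signed vectors in subquadratic time under a sparsity assumption. Our batch algorithm borrows deflation before sampling [MMMW21], the sweep of the tensor-train decomposition [Ose11], and evaluation of products by matrix multiplication [NZ04].

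### 1.6 Outline of the paper

Section 2 collects the tools and Section 3 develops local expansions. Section 4 gives the data structures. Section 5 proves the unconditional lower bounds and completes the proofs of Theorems 1.1 and 1.3. Section 6 proves Theorem 1.4. Deferred proofs are in Section 7 and open questions in Section 8.

## 2 Preliminaries

Logarithms are natural, and $\|\cdot\|$ is the Euclidean or operator norm. A function is analytic on a set if it extends holomorphically to a complex neighborhood of it. Algorithms run on a real RAM that can sample Gaussians and evaluate the kernel and, when it is analytic, its Taylor coefficients. Constants may depend on the kernel and on $\eta$.

Data points and queries in the unit ball can be moved to the sphere without changing their inner products, by appending $(\sqrt{1-\|x\|^2},0)$ and $(0,\sqrt{1-\|y\|^2})$ respectively.

Protocols use public randomness. For each random string, a protocol is a binary tree in which every path has at most $a$ bits sent by the querier and at most $b$ bits sent by memory. The output is a function of the random string, the transcript and the query.

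### 2.1 Analytical tools

For $f$ continuous on a compact interval $I$, let $E_k(f,I)$ be its uniform distance from the polynomials of degree at most $k$. Write $\Delta_h^kf(t)=\sum_{j=0}^k(-1)^{k-j}\binom kjf(t+jh)$.

**Theorem 2.1 (Bernstein; see [DL93]).** *The function $f$ is analytic on $I$ if and only if $\limsup_kE_k(f,I)^{1/k}<1$. If $f$ is analytic on $[-1,1]$, its Chebyshev coefficients decay geometrically.*

**Theorem 2.2 (Whitney; Sendov [Sen87]).** *For every $k\ge1$,*

$$E_{k-1}(f,I)\le6\max\{|\Delta_h^kf(t)|:\ t,\,t+kh\in I\}.$$

**Theorem 2.3 (Hypercontractivity; see [OD14]).** *A polynomial $P$ of degree $k$ on the uniform cube satisfies $\|P\|_q\le q^{k/2}\|P\|_2$ for all $q\ge2$.*

### 2.2 Thinning

**Theorem 2.4 ([BDGL18]).** *Given vectors $v_i$ of norm at most $1$, one can sample signs $\sigma_i$ in polynomial time so that $\mathbb E\langle\psi,\sum_i\sigma_iv_i\rangle^2=O(\|\psi\|^2)$ for every $\psi$.*

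Repeated halving gives the following lemma, proved in Section 7.

**Lemma 2.5 (Thinning).** *Let $M\le M_0$ be powers of two, and let $v_1,\dots,v_{M_0}$ have norm at most $V$. From their Gram matrix one can sample, in time $\mathrm{poly}(M_0)$, a set $S$ of size $M$ that contains each index with probability $M/M_0$. For all $\psi$ and $h\in\mathbb R^{M_0}$, the numbers $u_i=\langle v_i,\psi\rangle+h_i$ satisfy*

$$\mathbb E\Big(\frac1M\sum_{i\in S}u_i-\frac1{M_0}\sum_iu_i\Big)^2=O\Big(\frac{V^2\|\psi\|^2}{M^2}+\frac{\|h\|_\infty^2}M\Big).$$

## 3 Local Expansions

**Lemma 3.1 (Localization).** *For every $\delta\in(0,1)$ there is a constant $C_\delta$ such that the following holds for all $\Lambda\ge1$. There are a set $\mathcal Z$ of at most $e^{C_\delta\Lambda}$ cells, a random map $z:\mathcal S^{d-1}\to\mathcal Z$, and predictions $t(x,z)\in[-1,1]$, such that for all $x,y\in\mathcal S^{d-1}$,*

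$$\mathbb P\big[\,|\langle x,y\rangle-t(x,z(y))|>\delta\,\big]\le e^{-\Lambda}.$$

*Both $z$ and $t$ can be computed in time $O(C_\delta d\Lambda)$.*

*Proof.* Let $G$ be an $\ell\times d$ matrix of independent $N(0,1/\ell)$ entries, with $\ell=O(\Lambda/\delta^2)$. By the Johnson–Lindenstrauss bound, with probability $1-e^{-\Lambda}$ we have $\|Gx\|,\|Gy\|\le2$ and $|\langle Gx,Gy\rangle-\langle x,y\rangle|\le\delta/2$.

Let $\mathcal Z$ consist of the points of $\frac{\delta}{2\sqrt\ell}\mathbb Z^\ell$ of norm at most $3$. Comparing volumes gives $|\mathcal Z|\le(O(1/\delta))^\ell$. Let $z(y)$ be the grid point nearest to $Gy$, or $0$ if $\|Gy\|>2$. Let $t(x,z)$ be $\langle Gx,z\rangle$ clipped to $[-1,1]$. Rounding moves $Gy$ by at most $\delta/4$, so it changes the inner product by at most $\delta/2$. ∎

For $x,y\in\mathcal S^{d-1}$ and $t\in[-1,1]$, put $\bar x=(x,-t)$ and $\bar y=(y,1)$. Both vectors have norm at most $\sqrt2$, and $\langle\bar x,\bar y\rangle=\langle x,y\rangle-t$.

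**Lemma 3.2 (Expansion).** *Let $g(\zeta)=\sum_jc_j\zeta^j$ have real coefficients, and be holomorphic and bounded by $B$ on the disc $|\zeta|\le r$, where $r\le1$. Let $P$ be its truncation to degree $k$. Then:*

1. *$|c_j|\le Br^{-j}$, and $|g(\zeta)-P(\zeta)|\le B(|\zeta|/r)^k$ for $|\zeta|\le r/2$.*
2. *$P(\langle x,y\rangle-t)=\langle\Phi,\Psi(y)\rangle$, where $\Phi=\bigoplus_{j\le k}c_j\bar x^{\otimes j}$ and $\Psi(y)=\bigoplus_{j\le k}\bar y^{\otimes j}$.*
3. *$\|\Phi\|\le\sqrt2B(\sqrt2/r)^k$ and $\|\Psi(y)\|\le2^{(k+1)/2}$. The product of these bounds is $\Gamma:=2B(2/r)^k$.*

*Proof.* The bound on $c_j$ is Cauchy's estimate. The remaining bounds are geometric sums, and part 2 follows from $\langle\bar x^{\otimes j},\bar y^{\otimes j}\rangle=\langle\bar x,\bar y\rangle^j$. ∎

The vector $\Psi(y)$ does not depend on $g$ or $t$, so different data points may use different expansions. The inner product of two vectors $\Phi,\Phi'$ is $\sum_jc_jc_j'\langle\bar x,\bar x'\rangle^j$, so no tensor has to be formed.

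## 4 Data Structures

### 4.1 Proof of Theorem 1.2

**Parameters.** Put $N=e^L/\epsilon>5$ and $\kappa=e^{\eta L/4}$. In the general case let $\delta=\eta/4$.

In the analytic case, choose $r\le\eta/8$ so that $\phi$ is holomorphic with $|\phi'|\le2$ within distance $r$ of $[-1,1]$. For each $t\in[-1,1]$, the function

$$g_t(\zeta)=e^{L(\phi(t+\zeta)-\phi(t))}$$

is then bounded by $\kappa$ on $|\zeta|\le r$. Let $k=\lceil\eta\log N/(2\log(2/r))\rceil$. Lemma 3.2 applies with $\Gamma=O(\kappa N^{\eta/2})$. Since $k=\Omega(\log N)$, we can choose a constant $\delta\le r/2$ with $(\delta/r)^k\le N^{-10}$.

In both cases apply Lemma 3.1 with this $\delta$ and $\Lambda=A\log N$, for a large constant $A$. There are $N^{O(1)}$ cells.

**Preprocessing.** For each cell $z$, let $t_x=t(x,z)$, $u_x=e^{L\phi(t_x)}$ and $U=\frac1n\sum_xu_x$. Draw $M_0=\Theta(\kappa^4/\epsilon^2)$ independent points from the distribution $\pi(x)=u_x/(nU)$.

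In the analytic case, let $\Phi(x)$ be the vector of Lemma 3.2 for $g_{t_x}$. Use these vectors to thin the sample to $M=\Theta(\Gamma\kappa/\epsilon)$ points, unless it is already that small.

Store the resulting multiset $S$ in bucket $z$, giving each point $x$ the weight $U/(|S|u_x)$.

**Querying.** Compute $z(y)$ and return the weighted sum of $f(\langle x,y\rangle)$ over that bucket.

**Cost.** We have $M_0=O(e^{\eta L}\epsilon^{-2})$ and $M=O(e^{\eta L}\epsilon^{-1-\eta})$. Each of the $N^{O(1)}$ buckets is built in time $nd\,N^{O(1)}$. This gives the stated bounds.

**Correctness.** Fix $y$, consider its cell, and let $g(x)=f(\langle x,y\rangle)/u_x$. Then $Z_f(y)=U\,\mathbb E_\pi g$, and the answer is $U$ times the mean of $g$ over $S$.

Call $x$ *bad* if $|\langle x,y\rangle-t_x|>\delta$. Every point has $g(x)\le e^{2L}$, and the points that are not bad have $1/\kappa\le g(x)\le\kappa$. By Markov's inequality, with probability $0.99$ at most a fraction $100N^{-A}$ of $X$ is bad. Condition on a hash function for which this holds. The weights $u_x$ differ by a factor of at most $e^{2L}$, so for large enough $A$,

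$$\pi(\text{bad})\cdot(e^{4L}+\Gamma)\le N^{-10}.\tag{1}$$

(In the general case, take $\Gamma=0$ here.) It follows that $\mathbb E_\pi g\ge1/(2\kappa)$ and $\mathbb E_\pi g^2\le2\kappa^2$. By Chebyshev's inequality, the mean of $g$ over the $M_0$ samples is within $\epsilon/(4\kappa)$ of $\mathbb E_\pi g$ with probability $0.99$. This settles the general case.

In the analytic case, let $P(x)=\langle\Phi(x),\Psi(y)\rangle$. Lemma 3.2 gives $|g-P|\le\kappa N^{-10}$ at points that are not bad, and $|g-P|\le e^{2L}+\Gamma$ everywhere. With (1), this gives $\mathbb E_\pi|g-P|\le2\kappa N^{-10}$.

Thinning keeps each sample with the same probability. Hence the mean of $|g-P|$ has this same expectation before and after thinning. With probability $0.98$, the two means add up to at most $400\kappa N^{-10}\le\epsilon/(8\kappa)$.

By Lemma 2.5 with $h=0$, thinning changes the mean of $P$ by $O(\Gamma/M)\le\epsilon/(8\kappa)$ with probability $0.99$. The total error is therefore at most $\epsilon/(2\kappa)\le\epsilon\,\mathbb E_\pi g$. ∎

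### 4.2 Coresets

We prove the first part of Theorem 1.3. Let $p(t)=\sum_jp_jt^j$ be the Chebyshev series of $f$ truncated to degree $k$. By Theorem 2.1, $\|f-p\|_\infty=O(\varrho^{-k})$ for some $\varrho>1$. The coefficients of the $j$-th Chebyshev polynomial have absolute sum at most $3^j$, so $\sum_j|p_j|=O(3^k)$.

Write

$$p(\langle x,y\rangle)=\Big\langle\bigoplus_j\sqrt{|p_j|}\,x^{\otimes j},\ \bigoplus_j\operatorname{sgn}(p_j)\sqrt{|p_j|}\,y^{\otimes j}\Big\rangle .$$

The product of the two norms is $\sum_j|p_j|$. Draw $O(\epsilon^{-2})$ uniform samples and thin them to $M$ points using the first of these vectors. Apply Lemma 2.5 with $h_i=(f-p)(\langle x_i,y\rangle)$. The root mean square error of thinning is $O(3^k/M+\varrho^{-k}/\sqrt M)$. For $k=\lfloor\frac14\log_3M\rfloor$ this is $O(M^{-1/2-c'})$ for some $c'>0$. Hence $M=O(\epsilon^{-2+c})$ suffices. ∎

### 4.3 Extensions

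Suppose each point carries a weight in $[-1,1]$. Multiplying $g(x)$ and $\Phi(x)$ by that weight, the proof of Theorem 1.2 estimates the weighted sum within $\epsilon Z_f(y)$. Vector functions can then be summed coordinate by coordinate.

The proof also works when $\phi$ is defined only on a closed interval containing all the inner products, provided we clip the predictions to that interval. Since

$$\|x-y\|^2=\big\langle(x,\|x\|^2,1),\,(-2y,1,\|y\|^2)\big\rangle,$$

rescaling extends the theorem to functions of the squared distance on bounded subsets of $\mathbb R^d$.

## 5 Unconditional Lower Bounds

### 5.1 Evaluating a tensor

Fix $m\ge2$ and $k\ge1$. Memory holds $\sigma\in\{\pm1\}^{[m]^k}$ and the querier holds $y\in\{\pm1\}^{k\times m}$. For $i\in[m]^k$, let $\chi_i(y)=\prod_{j=1}^ky_{j,i_j}$. The goal is to estimate

$$F=m^{-k/2}\sum_{i\in[m]^k}\sigma_i\chi_i(y).$$

**Lemma 5.1.** *Consider a protocol in which the querier sends $a$ bits and memory sends $b$ bits. Suppose one of the following holds.*

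- *(A) On every input, the output is within $1/25$ of $F$ with probability $2/3$. In this case put $s=1$.*
- *(B) On every input, the mean of $s$ independent runs has mean squared error at most $1/625$.*

*Then*

$$s(b+1)\ge\frac1{128}\Big(\frac m{16+4a/k}\Big)^k.$$

*Proof.* Let $\sigma$ and $y$ be independent and uniform. Let $\Pi$ be the transcript together with the random string, and put $P_\Pi(y)=\mathbb E[F\mid\Pi,y]$. We bound $\mathbb EP_\Pi(y)^2$ from both sides.

*Upper bound.* Fix the random string. The inputs that produce $\Pi$ form a rectangle $\mathcal X\times\mathcal Y$. Let $\mu$ and $\nu$ be the measures of its sides. Given $\Pi$, the two inputs are independent and uniform on these sides. Hence

$$P_\Pi(y)=m^{-k/2}\sum_i\bar\sigma_i\chi_i(y),\qquad\bar\sigma=\mathbb E[\sigma\mid\sigma\in\mathcal X].$$

Jensen's inequality gives

$$e^{\|\bar\sigma\|^2}\le\mathbb E\big[e^{\langle\bar\sigma,\sigma\rangle}\mid\sigma\in\mathcal X\big]\le e^{\|\bar\sigma\|^2/2}/\mu,$$

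so $\|\bar\sigma\|^2\le2\log(1/\mu)$. The $\chi_i$ are orthonormal and have degree $k$. For $q\ge4$, Hölder's inequality and Theorem 2.3 give

$$\mathbb E[P_\Pi(y)^2\mid\Pi]\le\nu^{-2/q}\|P_\Pi\|_q^2\le2(q/m)^k\,\nu^{-2/q}\log(1/\mu).$$

For fixed $\sigma$ at most $2^a$ transcripts occur, and their sets $\mathcal Y$ partition the queries. Therefore $\mathbb E[1/\nu]\le2^a$. In the same way, $\mathbb E[1/\mu]\le2^b$. The functions $u^{4/q}$ and $\log^2(eu)$ are concave for $u\ge1$, so

$$\mathbb E\,\nu^{-4/q}\le2^{4a/q},\qquad\mathbb E\log^2(1/\mu)\le(b+1)^2.$$

Apply Cauchy–Schwarz and take $q=4+a/k$, for which $2^{2a/q}\le4^k$. After averaging over the random string, we obtain

$$\mathbb EP_\Pi(y)^2\le2(b+1)\Big(\frac{16+4a/k}m\Big)^k.\tag{2}$$

*Lower bound.* Any function $o$ of $(\Pi,y)$ satisfies $\mathbb E[oF]=\mathbb E[oP_\Pi]$. Therefore

$$\mathbb EP_\Pi^2\ge(\mathbb E[oF])^2/\mathbb E o^2.\tag{3}$$

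For fixed $y$, the value $F$ is a normalized sum of independent signs. So $\mathbb EF^2=1$ and $\mathbb EF^4\le3$, which implies $\mathbb E|F|\ge1/\sqrt3$.

In case (A), let $o\in\{\pm1\}$ be the sign of the output. On an input with $|F|>1/25$, the expectation of $oF$ is at least $|F|/3$. On any other input it is at least $-|F|\ge|F|/3-4/75$. Thus $\mathbb E[oF]\ge1/(3\sqrt3)-4/75>1/8$, and (3) gives $\mathbb EP_\Pi^2\ge1/64$.

In case (B), let $o$ be the output of one run. On every input its bias is at most $1/25$ and its variance is at most $s/625$. Thus $\mathbb E[oF]\ge24/25$ and $\mathbb Eo^2\le2s$, and (3) gives $\mathbb EP_\Pi^2\ge1/(3s)$.

Comparing with (2) proves the lemma. ∎

### 5.2 Embedding the tensor

Call a pair $(t_0,h)$ with $h\ge0$ *admissible* if $|t_0|+hk\sqrt m\le1$. For $u$ uniform in $\{\pm1\}^k$, define

$$D_0=\mathbb E\,f\Big(t_0+h\sum_ju_j\Big),\qquad D=\mathbb E\Big[u_1\cdots u_k\,f\Big(t_0+h\sum_ju_j\Big)\Big]=2^{-k}\Delta_{2h}^kf(t_0-kh).$$

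**Lemma 5.2.** *For every admissible pair there are unit vectors $x(i,\beta)$ and $v(y)$ in dimension $km+3$, indexed by $i\in[m]^k$, $\beta\in\{\pm1\}^k$ and $y\in\{\pm1\}^{k\times m}$, such that*

$$\mathbb E_\beta\big[\beta_1\cdots\beta_k\,f(\langle x(i,\beta),v(y)\rangle)\big]=D\,\chi_i(y).\tag{4}$$

*The dataset $X_\sigma=\{x(i,\beta):\beta_1\cdots\beta_k=\sigma_i\}$ has $2^{k-1}m^k$ points and satisfies*

$$Z_f(v(y))=D_0+D\,m^{-k/2}F.\tag{5}$$

*Proof.* Let $y_j\in\{\pm1\}^m$ be the $j$-th row of $y$, and let $e_1,\dots,e_m$ be the standard basis. Take

$$x(i,\beta)=\Big(\operatorname{sgn}(t_0)\sqrt{|t_0|},\ \big(\sqrt h\,m^{1/4}\beta_je_{i_j}\big)_{j\le k}\Big),\qquad v(y)=\Big(\sqrt{|t_0|},\ \big(\sqrt h\,m^{-1/4}y_j\big)_{j\le k}\Big).$$

Both have squared norm $|t_0|+hk\sqrt m\le1$, and we pad them to unit vectors. Their inner product is $t_0+h\sum_j\beta_jy_{j,i_j}$. Substituting $u_j=\beta_jy_{j,i_j}$ gives (4).

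Averaging over those $\beta$ with product $\sigma_i$ is the same as averaging over all $\beta$ with weight $1+\sigma_i\beta_1\cdots\beta_k$. This gives $D_0+D\sigma_i\chi_i(y)$, and averaging over $i$ gives (5). ∎

**Lemma 5.3.** *Let $f$ be continuous and not analytic at $t^*\in(-1,1)$. For every $m\ge2$ there are infinitely many $k$ for which some admissible pair has $|D|\ge3^{-k}$.*

*Proof.* Let $\ell=(1-|t^*|)/(2\sqrt m)$ and $I=[t^*-\ell,t^*+\ell]$. By Theorem 2.1, $E_{k-1}(f,I)\ge6(2/3)^k$ for infinitely many $k$. For each such $k$, Theorem 2.2 provides $t_0$ and $h$ with $[t_0-kh,t_0+kh]\subseteq I$ and $|\Delta_{2h}^kf(t_0-kh)|\ge(2/3)^k$. The pair is admissible because $|t_0|+hk\sqrt m\le|t^*|+\ell+\ell\sqrt m\le1$. ∎

### 5.3 Proofs of Theorems 1.1 and 1.3

**Upper bounds.** Since $f$ is Lipschitz, all stored numbers can be rounded to $O(\log(d/\epsilon))$ bits.

- A uniform sample shows that $\gamma(f)\le2$.
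- If $f$ is a polynomial, memory sends the moment tensors of $X$ up to its degree. This shows that $\gamma(f)=0$.
- If $f$ is analytic on $[-1,1]$, so is $\log(f+1+\|f\|_\infty)$. Write this function as $L\phi$ with $L$ constant and apply Theorem 1.2. The querier sends its cell, which takes $O(\log(1/\epsilon))$ bits, and receives one bucket. This shows that $\gamma(f)\le1$.

**Lower bounds.** Suppose that for some constants $C$ and $\gamma$ there are protocols with

$$a\le C\log(nd/\epsilon),\qquad s(b+1)\le C(d+\log n)^C\epsilon^{-\gamma},$$

under either of the two error guarantees. By (5), when $\epsilon\le|D|m^{-k/2}/25$ such a protocol yields one that satisfies the hypothesis of Lemma 5.1.

*Singular functions.* Fix $m$ and let $k\to\infty$ through the values given by Lemma 5.3. Take $\epsilon=(3\sqrt m)^{-k}/25$. Here $d=km+3$ and $n\le(2m)^k$. So $a/k\le C'\log m$ for large $k$, where $C'$ depends only on $C$. Taking $k$-th roots in Lemma 5.1 and passing to the limit gives

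$$\frac m{16+4C'\log m}\le(3\sqrt m)^\gamma.$$

This holds for every $m$, so $\gamma\ge2$.

*Analytic functions that are not polynomials.* Fix $k$, and choose $t_0\in(-1,1)$ with $f^{(k)}(t_0)\ne0$. Put $h=(1-|t_0|)/(k\sqrt m)$ and let $m\to\infty$. By the mean value theorem for finite differences,

$$D=h^k\big(f^{(k)}(t_0)+o(1)\big).$$

We may therefore take $\epsilon=\Theta(m^{-k})$, with $d=O(m)$ and $a=O(\log m)$. Lemma 5.1 gives $(m/\log m)^k=O(m^{C+\gamma k})$, so $\gamma\ge1-C/k$. Since $k$ is arbitrary, $\gamma\ge1$. This proves Theorem 1.1.

The lower bound for singular functions used only continuity. A data structure of $b$ bits gives a protocol with $a=0$, in which memory sends the whole structure. This proves the second part of Theorem 1.3. ∎

## 6 Batch Summation and Orthogonal Vectors

### 6.1 Analytic kernels

We reduce to polynomial kernels of small degree. The following lemma is proved in Section 7.

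**Lemma 6.1.** *Let $c_0=10^{-3}$. Given $v_1,\dots,v_n$ in the unit ball of $\mathbb R^d$ and $k\le c_0\log n$, one can build an implicit symmetric matrix within $n^{-c_0}$ of $(\langle v_i,v_j\rangle^k)_{ij}$ in operator norm, with probability $1-n^{-3}$. Building it and multiplying it by a vector take time $n^{2-c_0}\mathrm{poly}(d)$.*

Let $f$ be holomorphic and bounded by $B$ within distance $r\le1$ of $[-1,1]$. Choose the parameters in this order:

1. $k=\lceil c_1\log n\rceil$, where $c_1\le c_0/2$ is small enough that $\Gamma=2B(2/r)^k=O(n^{c_0/4})$.
2. A constant $\delta\le r/6$ with $(3\delta/r)^k\le n^{-2}$.
3. A constant $\alpha>0$ for which Lemma 3.1, with $\Lambda=\alpha\log n$, has at most $n^{c_0/4}$ cells.

**The polynomial part.** Apply Lemma 3.1, and let $t^{(0)}$ denote its prediction for a pair $(x,y)$. Let $K'$ be the matrix whose entry for this pair is the Taylor polynomial of $f$ of degree $k$ around $t^{(0)}$, evaluated at $\langle x,y\rangle$.

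On the rows belonging to one cell, the prediction depends only on $x$. These rows of $K'$ are therefore a sum over $j\le k$ of the matrices $(\langle\bar x,\bar y\rangle^j)$, with columns scaled by coefficients of size at most $Br^{-j}$. For each cell and each $j$, apply Lemma 6.1 to the $2n$ vectors $\bar x/\sqrt2$ and $\bar y/\sqrt2$. This approximates $K'$ within

$$n^{c_0/4}\cdot\Gamma\cdot n^{-c_0}=O(n^{-c_0/2}),$$

in time $n^{2-c_0/2}\mathrm{poly}(d)$.

**The exceptional pairs.** Make $T=\lceil3/\alpha\rceil$ further independent applications of Lemma 3.1, with predictions $t^{(1)},\dots,t^{(T)}$. List a pair if $|t^{(i)}-t^{(0)}|>2\delta$ for some $i$. Each test depends only on $x$ and on two cells of $y$. So the list can be produced in time $n^{1+c_0}\mathrm{poly}(d)$, plus time proportional to its length.

A pair is listed only if one of its predictions errs by more than $\delta$. The expected length of the list is therefore $O(n^{2-\alpha})$. A pair with $|\langle x,y\rangle-t^{(0)}|>3\delta$ is missed only if all $T$ further predictions err by more than $\delta$, which has probability at most $n^{-3}$. With probability $1-1/n$, no such pair is missed.

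Compute the entries of $K-K'$ exactly on the list, and add this sparse matrix to the approximation of $K'$. By Lemma 3.2, every other entry of $K-K'$ is at most $Bn^{-2}$ in absolute value. Those entries contribute at most $B/n$ in operator norm. Hence $f$ is subquadratic. ∎

### 6.2 Singular kernels

In Orthogonal Vectors we are given two sets of $n$ vectors in $\{0,1\}^{C\log n}$, and must decide whether some pair $(p,q)$, one from each set, is orthogonal. The conjecture is that no single $c'>0$ allows time $n^{2-c'}$ for all $C$. It follows from the Strong Exponential Time Hypothesis [Wil05].

Suppose $f$ is Lipschitz, singular in $(-1,1)$, and subquadratic with exponent $c\le1$. Let $k=\lfloor c_2\log n\rfloor$, where $c_2>0$ is small enough that $16^k\le n^{c/2}$. Split the coordinates into $k$ blocks of length at most $\lceil2C/c_2\rceil$. Identify the possible contents of a block with elements of $[m]$, where $m=2^{\lceil2C/c_2\rceil}$ is a constant.

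A vector $p$ defines an index $i(p)\in[m]^k$. For a vector $q$ and a set $J\subseteq[k]$, let $y^J(q)_{j,i}=-1$ if $j\in J$ and the block $i$ is not orthogonal to the $j$-th block of $q$. Let it be $+1$ otherwise. Then

$$\mathbf 1[p\perp q]=2^{-k}\sum_{J\subseteq[k]}\chi_{i(p)}\big(y^J(q)\big).\tag{6}$$

Suppose $k$ is one of the infinitely many values given by Lemma 5.3. The quantity $D$ is $O(k)$-Lipschitz in $(t_0,h)$. So a search over a grid of spacing $4^{-k}$ finds an admissible pair with $|D|\ge3^{-k}/2$, in time $O(n)$.

By (4) and (6), the orthogonality matrix $O$ is a linear combination of $4^k$ kernel matrices of $f$ in dimension $O(\log n)$. The absolute values of the coefficients sum to $1/|D|\le2\cdot3^k$. Approximating each kernel matrix gives, with probability $1-o(1)$, an implicit matrix within $2\cdot3^kn^{-c}<1/10$ of $O$. It can be built and applied in expected time $\tilde O(n^{2-c/2})$.

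Either $O=0$ or $\|O\|\ge1$. The power method distinguishes these cases with $O(\log n)$ products. This solves the instance in time $n^{2-c/3}$, and the exponent does not depend on $C$.

For $f(t)=\max\{t,0\}$, take $h=1/(2k\sqrt m)$ and $t_0=-(k-2)h$. Only the last node of the finite difference is positive, so $D=2^{1-k}h\ge3^{-k}$ for all large $k$. The reduction then works for all large $n$. This completes the proof of Theorem 1.4. ∎

## 7 Remaining Proofs

### 7.1 Proof of Lemma 2.5

By rescaling we may assume $V=1$. Suppose $2m$ indices remain, and split them into pairs $(i,i')$. Apply Theorem 2.4 to the vectors $(v_i-v_{i'},\,e_i-e_{i'})/\sqrt6$, which have norm at most $1$. Coordinates for these vectors can be computed from the Gram matrix. Multiply all the signs by one uniform random sign, and keep $i$ or $i'$ according to the sign of the pair.

Each index survives with probability $1/2$. The mean of the $u_i$ changes by

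$$\frac1{2m}\sum_{(i,i')}\sigma_{ii'}(u_i-u_{i'}).$$

This change has mean zero. Test Theorem 2.4 against the vector $(\psi,h)$, with $h$ restricted to the $2m$ indices. The second moment of the change is $O((\|\psi\|^2+m\|h\|_\infty^2)/m^2)$.

The changes in successive rounds are martingale differences. Their second moments therefore add, and the sum over $m=M,2M,4M,\dots$ is geometric. ∎

### 7.2 Proof of Lemma 6.1

We may assume that $n$ is large and $d\le n$. We use the following consequence of the matrix Bernstein inequality [Tro12]. Let $X_1,X_2,\dots$ be finitely many independent positive semidefinite matrices of order $n'$, with $\|X_l\|\le\beta$ and $\sum_l\mathbb EX_l=A$. For $\theta>0$ and $\xi\in(0,1]$, with probability at least $1-2n'e^{-\xi^2\theta/(4\beta)}$,

$$-\xi(A+\theta I)\preceq\sum_lX_l-A\preceq\xi(A+\theta I).\tag{7}$$

Indeed, after conjugation by $(A+\theta I)^{-1/2}$, both the norms of the centered summands and their total variance are at most $\beta/\theta$.

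Let $G$ be the Gram matrix of the $v_i$, and let $\circ$ denote the entrywise product. Put $m=\lceil n^{0.72}\rceil$ and $\theta=C(n/m)\log n$, for a large constant $C$.

**Deflation.** Let $W_0$ be the $n\times m$ matrix whose first column is all ones and whose other entries are zero. For $j=1,\dots,k$, let the $i$-th row of $Y_j$ be the tensor product of the $i$-th row of $W_{j-1}$ with $v_i$. Sample $m$ rows of $Y_j$ uniformly and independently. Compute an orthogonal matrix $Q_j$ whose first $m$ columns span a space containing these rows. Write

$$Y_jQ_j=[\,W_j,\ Z_j\,],$$

where $W_j$ has $m$ columns.

By induction, all rows have norm at most $1$. Apply (7) to the outer products of the sampled rows, scaled by $n/m$, with $\xi=1/2$. It shows that $\|Y_ju\|^2\le\theta$ for every unit vector $u$ orthogonal to the sampled rows. Hence $\|Z_j\|^2\le\theta$.

Since $(W_{j-1}W_{j-1}^\top)\circ G=W_jW_j^\top+Z_jZ_j^\top$, induction gives

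$$G^{\circ k}=W_kW_k^\top+\sum_{j=1}^k(Z_jZ_j^\top)\circ G^{\circ(k-j)}.\tag{8}$$

By Schur's inequality, each term of the sum has norm at most $\theta$.

**Sampling.** Fix $j$. Let $w_i=\prod_{l=1}^{k-j}\langle g_l,v_i\rangle$ for independent standard Gaussian vectors $g_l$. Then $\mathbb E\,ww^\top=G^{\circ(k-j)}$.

Gaussian moments give $\mathbb E\,w_i^{400}\le400^{200k}\le n^2$. So $H=\max_iw_i^2$ satisfies $\mathbb EH^{200}\le n^3$. Replace $w$ by $0$ whenever $H>n^{0.05}$. This changes the expectation of $\operatorname{diag}(w)Z_jZ_j^\top\operatorname{diag}(w)$ by at most

$$\theta\,\mathbb E\big[H\,\mathbf 1[H>n^{0.05}]\big]\le\theta n^{-6}.$$

Let the columns of $R_j$ be $m$ independent copies of $w/\sqrt m$. Then $(Z_jZ_j^\top)\circ(R_jR_j^\top)$ is a sum of $m$ independent positive semidefinite matrices, each of norm at most $n^{0.05}\theta/m$. By (7), it differs from the $j$-th term of (8) by

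$$O\Big(\theta\sqrt{n^{0.05}\log n/m}\Big)=\tilde O(n^{-0.055}).$$

Make this replacement for every $j$. With suitable constants, all applications of (7) succeed with probability $1-n^{-3}$, and the total error is below $n^{-c_0}$.

**Running time.** For a vector $u$, the $i$-th entry of $\big((Z_jZ_j^\top)\circ(R_jR_j^\top)\big)u$ is the inner product of the $i$-th rows of $R_j$ and of $Z_j\big(Z_j^\top\operatorname{diag}(u)R_j\big)$. These matrix products, and the products $Y_jQ_j$, split into $(n/m)\,\mathrm{poly}(d)$ products of $m\times m$ matrices. The matrices $Q_j$ come from QR factorizations, which take matrix multiplication time [DDH07]. With the exponent $2.376$ of [CW90], the total time is

$$\tilde O(n^{0.28+0.72\cdot2.376})\,\mathrm{poly}(d)\le n^{1.991}\mathrm{poly}(d).\qquad∎$$

## 8 Open Questions

**Many probes.** Does ReLU summation need query time $\epsilon^{-2+o(1)}$ for every data structure of polynomial size? By Lemma 5.2, a faster structure would approximately evaluate an arbitrary sign tensor while reading a polynomially small fraction of its size.

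**The exact coreset exponent.** Theorem 1.3 says when the exponent is below $2$. Its value should depend on the location of the complex singularities of $f$, and we do not know it even for the logistic function at large radius.

**Endpoints.** What is the right condition when $f$ is singular only at $\pm1$? A natural candidate is bounded analytic continuation to a lens with vertices at the two endpoints.
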